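# Miller forcing has disjoint maximal antichains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every dense open subset of Miller forcing contains a maximal antichain of size continuum whose trees have pairwise disjoint sets of branches. This answers the Miller case of a question of Brendle, Khomskii and Wohofsky. It follows in ZFC that the additivity of the Miller ideal is at most 𝔥, that its covering number is the Martin number of Miller forcing, and that the Miller measurable sets form a complete Boolean algebra modulo this ideal. For Laver forcing we obtain such antichains under hypotheses that hold whenever 𝔠 ≤ ℵ₂.

## 1. Introduction

Miller forcing 𝕄 consists of the trees T ⊆ ω^{<ω} in which every node has an extension with infinitely many immediate successors. Laver forcing 𝕃 consists of the trees in which every node extending the stem has infinitely many immediate successors. Both are ordered by inclusion. The *body* [T] is the set of branches of T. Call an antichain *disjoint* if its members have pairwise disjoint bodies.

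Brendle, Khomskii and Wohofsky [BKW, Question 11] asked whether ZFC proves that 𝕃 or 𝕄 has a disjoint maximal antichain of size 𝔠. The best previous results are as follows.

- Sacks, Silver and Mathias forcing have such antichains in ZFC; see [JMS] and [BKW, Example 8].
- Goldstern, Repický, Shelah and Spinas constructed them for 𝕃 and 𝕄 under 𝔟 = 𝔠, in the proof of [GRSS, Lemma 2.5].
- For 𝕄, the hypothesis 𝔡 = 𝔠 suffices; see Spinas [Sp] and [BKW, Proposition 10].
- In ZFC, both forcings have "selective" disjoint antichains, which need not be maximal [BKW, §3].

These constructions of maximal antichains use *incompatibility shrinking*: a tree incompatible with fewer than 𝔠 given trees has a subtree whose body misses all of theirs. This property is studied further in [CM].

For 𝕄, incompatibility shrinking fails whenever 𝔡 < 𝔠. Indeed, let T be the tree of sequences of even numbers and cover [T] by 𝔡 compact sets. Extend the tree of each compact set by appending arbitrary strings of odd numbers to its nodes. This gives 𝔡 Miller trees, all incompatible with T, whose bodies cover [T].

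We show that the antichains exist nevertheless.

**Theorem A (ZFC).** *Every dense open subset of 𝕄 contains a disjoint maximal antichain of size 𝔠.*

A set X ⊆ ω^ω belongs to the *Miller ideal* m⁰ if every Miller tree has a Miller subtree whose body misses X. It is *Miller measurable* if every Miller tree has a Miller subtree whose body misses X or is contained in X. Let 𝔥(n) be the distributivity number of the forcing product (𝒫(ω)/fin)ⁿ, so that 𝔥(1) = 𝔥.

**Corollary B (ZFC).**

1. *add(m⁰) ≤ 𝔥(n) for every n ≥ 1.*
2. *cov(m⁰) is the least size of a family of dense subsets of 𝕄 such that no filter meets all of them.*
3. *The algebra of Miller measurable sets modulo m⁰ is complete, and is the Boolean completion of 𝕄.*

The inequality add(m⁰) ≤ 𝔥 was known under additional hypotheses, such as 𝔟 = 𝔠 [GRSS]; see also [Sp].

We do not settle the Laver case in ZFC, but we weaken the hypothesis 𝔟 = 𝔠. Let 𝔰_ω be the least size of a family of subsets of ω such that any countably many infinite sets are all split by a single member.

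**Theorem C.** *Theorem A holds for 𝕃 if 𝔡 = 𝔠 or 𝔰_ω = ℵ₁. In particular, it holds for 𝕃 if 𝔠 ≤ ℵ₂.*

**Method.** We start from the idea of [GRSS, Lemmas 2.3–2.5]. A dichotomy turns "contains no tree" into a bounding function, and one dominating function then removes fewer than 𝔟 obstacles at once. We apply this to whole classes of trees instead of single trees. As a result, at each stage of a recursion of length 𝔠, all but fewer than 𝔟 earlier trees meet the new tree in a countable set.

The use of a splitting-like family to organize such a recursion is inspired by Shelah [Sh]. Lemma 5(a) adapts the scale argument of Balcar and Vojtáš [BV]. Lemma 3 is a simultaneous version of Miller's "constant or one-to-one" theorem [Mi].

## 2. Preliminaries

By an isomorphism of trees, we replace ω^{<ω} with the tree Ω of finite strictly increasing sequences. Put max ∅ = 0. The function max is finite-to-one on Ω.

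The Miller trees in which every node has either one or infinitely many immediate successors are dense in 𝕄. In §§2–6, *tree* means such a tree. We write sp(T) for the set of splitting nodes and succ_T(t) for {k : t⌢k ∈ T}.

We build subtrees of T as follows. Start with one node of sp(T). For each chosen node t, and for infinitely many k ∈ succ_T(t), choose one node of sp(T) extending t⌢k. The chosen nodes are exactly the splitting nodes of a tree S ≤ T. Two forms of this construction will be useful.

- Suppose σ(u) ∈ sp(T) extends u for every u ∈ T. Then there is S ≤ T with sp(S) ⊆ ran σ. We may also impose a lower bound N(t) on the successors of each t ∈ sp(S).
- Fix p : ω∖{0} → ω with p(j) < j, taking every value infinitely often. We may choose the splitting nodes s₀, s₁, … one at a time, with s_j ⊇ s_{p(j)}⌢k_j and k_j larger than all entries used earlier.

Recall that 𝔟 is regular and uncountable. Any fewer than 𝔟 functions from a countable set to ω are dominated, each with finitely many exceptions, by a single function.

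Fix an unbounded, <\*-increasing sequence ⟨f_ζ : ζ < 𝔟⟩ of strictly increasing functions. It has the following property.

**(U)** If A ⊆ ω is infinite and g : A → ω, then for all sufficiently large ζ we have g(n) ≤ f_ζ(n) for infinitely many n ∈ A.

Otherwise n ↦ g(min(A∖n)) would bound the sequence. By regularity, one ζ works for any countably many pairs (A, g).

The first lemma is the diagonalization from [GRSS].

**Lemma 1.** *Suppose T is incompatible with each member of a family 𝒜 of fewer than 𝔟 trees, and |X| < 𝔠. Then some S ≤ T has body disjoint from X and from the bodies of all members of 𝒜.*

*Proof.* By Kechris's theorem [Ke], an analytic set containing no body of a Miller tree is ≤\*-bounded. So a single function g bounds all the sets [T] ∩ [R] for R ∈ 𝒜. At each splitting node t, keep only the successors above g(|t|). The body of the resulting tree misses every [R].

Now divide each successor set into two infinite halves. For z ∈ 2^ω, use half z(n) at the nth splitting node along each branch. This gives 𝔠 subtrees with disjoint bodies, and one of these bodies misses X. ∎

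**Lemma 2.** *There is a family Π of at most 𝔟 continuous maps [Ω] → 2^ω such that, for every tree T, there are π ∈ Π and 𝔠 many r for which π has constant value r on the body of some subtree of T.*

*Proof.* Let α < β < 𝔟. Cut x ∈ [Ω] into consecutive blocks, where a block beginning with the entry k consists of all entries of x in [k, f_β(k)]. Give this block the bit 1 if it has an entry above f_α(k), and the bit 0 otherwise. Let π^{α,β}(x) be the sequence of bits. This map is continuous. Let Π consist of all these maps.

Given T, choose a node a₀(t,k) ∈ sp(T) extending t⌢k for each t ∈ sp(T) and k ∈ succ_T(t). By (U), there is α such that, for every t,

  max a₀(t,k) ≤ f_α(k) for infinitely many k.

Next choose a₁(t,k) ∈ sp(T) extending t⌢k with max a₁(t,k) > f_α(k). There is β > α such that, for every t,

  max a₁(t,k) ≤ f_β(k) for infinitely many k.

For z ∈ 2^ω, build a subtree starting from the stem of T. At a chosen node t of the nth generation, use the nodes a_{z(n)}(t,k) for those k that satisfy the corresponding displayed inequality and also satisfy k > f_β(max t) and f_α(k) ≤ f_β(k).

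Each step adds exactly one block, with bit z(n). So π^{α,β} has constant value w⌢z on the body of this subtree, where w is determined by the stem. ∎

The ordinals below 𝔟 of cofinality ω can be partitioned into 𝔟 stationary sets. We can therefore list Π as ⟨π_ζ : ζ < 𝔟⟩ so that

**(S)** for each π ∈ Π, the set {ζ : cf ζ = ω and π_ζ = π} is stationary in 𝔟.

## 3. Chains and simultaneous thinning

A *chain* on a countable set is a sequence C = ⟨C_α : α < θ⟩ of subsets with C_α ⊆\* C_β for α < β. It is *short* if θ < 𝔟.

An infinite set Y has *C-type* γ if Y ⊆\* C_γ and Y ∩ C_α is finite for every α < γ. The type is unique if it exists, and it passes to infinite subsets. Let Tp_C(X) be the set of types of infinite subsets of X.

**(T)** If α < β and X ∩ (C_β∖C_α) is infinite, then Tp_C(X) meets (α, β].

To see this, intersect X ∩ (C_β∖C_α) with the first C_γ that meets it in an infinite set.

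Call a family 𝒞 of short chains on ω *rich* if for every infinite X ⊆ ω there is C ∈ 𝒞 with Tp_C(X) infinite. Let **κ** be the least size of a rich family, provided there is one of size less than 𝔟. Otherwise let κ = 𝔟. Restricting chains to a set Z and transporting them to ω gives:

**(K)** Given fewer than κ short chains on a countable set, every infinite subset Z has an infinite subset Z′ such that Tp_C(Z′) is finite for each of these chains.

The cardinal κ is uncountable. For one chain C, every infinite set has an infinite subset Z with |Tp_C(Z)| ≤ 1. For countably many chains, take a pseudo-intersection of successive choices.

**Lemma 3.** *Let P be a set of fewer than κ continuous maps [T] → 2^ω. There are S ≤ T and countable sets V_π, for π ∈ P, such that each r ∉ V_π has at most one π-preimage in [S].*

*Proof.* For each u ∈ T fix a branch b_u ∈ [T] extending u. Put V_π = {π(b_u) : u ∈ T}. We use the usual ultrametric on 2^ω.

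*Step 1: thinning the successor sets.* Fix t ∈ sp(T). For infinite Z ⊆ succ_T(t), let K^π_t(Z) be the set of limits of subsequences of ⟨π(b_{t⌢k}) : k ∈ Z⟩. This set is nonempty and compact. We find an infinite Z_t ⊆ succ_T(t) such that

  K^π_t(Z_t) ∩ V_π is finite for every π ∈ P.

For each π ∈ P and v ∈ V_π, consider the chain

  C_n = {k : π(b_{t⌢k})↾n ≠ v↾n}  (n < ω).

Apply (K) to all these chains to obtain Z. If a point of K^π_t(Z) first differs from v at coordinate n, then n+1 ∈ Tp_C(Z) by (T). Hence every point of K^π_t(Z) ∩ V_π is isolated in K^π_t(Z).

For each π for which this intersection is infinite, list it without repetition as w₀, w₁, …. Choose clopen sets U_n with U_n ∩ K^π_t(Z) = {w_n}, and consider the chain

  C′_n = {k : π(b_{t⌢k}) ∈ ⋃_{l<n} U_l}  (n < ω).

Apply (K) to these chains to obtain Z_t ⊆ Z. The set U_n∖⋃_{l<n}U_l is a neighbourhood of w_n. So if w_n ∈ K^π_t(Z_t), then n+1 ∈ Tp_{C′}(Z_t). This happens for only finitely many n, as required.

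*Step 2: building S.* Let s₀ be the stem of T. At step j ≥ 1 put t = s_{p(j)}. We choose k_j ∈ Z_t above all earlier entries, and then s_j ∈ sp(T) with t⌢k_j ⊆ s_j ⊆ b_{t⌢k_j}.

For a fixed π, write

- v_j = π(b_{t⌢k_j});
- K_i = K^π_{s_i}(Z_{s_i});
- F_i = K_i ∩ V_π and F_{<j} = ⋃_{i<j} F_i, which are finite sets.

Put ε₀ = 1. Let ε_j be the minimum of ε_{j−1}/2 and all nonzero numbers among dist(v_j, K_i) for i < j and dist(v_j, v) for v ∈ F_{<j}. Consider these requirements:

(a) dist(v_j, K_{p(j)}) < ε_{j−1}.

(b) If v_j ∈ F_{<j}, then v_j ∈ F_{p(j)}.

(c) dist(π(x), v_j) < ε_j for every x ∈ [T] extending s_j.

Given s₀, …, s_{j−1}, requirement (a) holds for all large k_j by compactness. So does (b), because F_{<j} is finite and a value taken infinitely often belongs to K_{p(j)}. Given also k_j, requirement (c) holds for all sufficiently long s_j by continuity.

Thus each π gives two threshold functions on countable sets of finite histories. Since |P| < 𝔟, we can dominate all of them. Make the choices above the dominating thresholds. Then, for each π, requirements (a)–(c) hold for all but finitely many j. Let S be the resulting tree.

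*Step 3: verification.* Suppose x ≠ x′ are branches of S and π(x) = π(x′) = r. We show that r ∈ V_π.

Call j *late* if (a)–(c) hold from j onwards and s_j lies on exactly one of the two branches. For late j, let j⁺ be the least index above j whose node lies on the other branch. Then j⁺ is late, and i = p(j⁺) is less than j by minimality.

By (c) and (a),

  dist(v_j, v_{j⁺}) < ε_j and dist(v_{j⁺}, K_i) < ε_{j⁺−1} ≤ ε_j.

Hence dist(v_j, K_i) < ε_j. The definition of ε_j forces v_j ∈ K_i, so v_j ∈ F_{<j}.

This conclusion holds for every late index, and in particular for j⁺. By (b), v_{j⁺} ∈ F_i ⊆ F_{<j}. Since dist(v_j, v_{j⁺}) < ε_j, it follows that v_j = v_{j⁺}.

Iterating gives v_j = v_{j⁺} = v_{j⁺⁺} = ⋯. By (c) this sequence converges to r. So r = v_j ∈ V_π. ∎

**Lemma 4.** *Given fewer than κ short chains on Ω and a tree T, there is S ≤ T such that Tp_C(sp(S)) is countable for each of these chains.*

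*Proof.* For each u ∈ T, use (K) to choose an infinite set W_u of splitting nodes extending u such that every Tp_C(W_u) is finite. Let J_C be the closure, in the ordinals, of {0} ∪ ⋃_u Tp_C(W_u). It is countable.

For each index γ of C outside J_C, choose α < γ with (α, γ] ∩ J_C = ∅, and put B_{C,γ} = C_γ∖C_α. By (T), every set W_u ∩ B_{C,γ} is finite.

There are fewer than 𝔟 pairs (C, γ). So, by domination, we can choose σ(u) ∈ W_u such that each B_{C,γ} contains σ(u) for only finitely many u. Take S ≤ T with sp(S) ⊆ ran σ. A set of type γ is almost contained in B_{C,γ}, so Tp_C(sp(S)) ⊆ J_C. ∎

## 4. A dichotomy

For δ : Ω → ω and ζ < 𝔟, put

  G^δ_ζ = {s ∈ Ω : max s ≤ f_ζ(δ(s))}.

The function δ is finite-to-one on each of these sets. Consequently G^δ = ⟨G^δ_ζ : ζ < 𝔟⟩ is a chain.

Call X ⊆ Ω *δ-wide* if δ takes infinitely many values infinitely often on X. For H ⊆ Ω put

  H(t,n) = {s ∈ H : s ⊇ t⌢k for some k ≥ n}.

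A *δ-kernel in T* is a nonempty set H ⊆ sp(T) such that H(t,n) is δ-wide for all t ∈ H and n < ω.

**Lemma 5.**

(a) *If T has a δ-kernel, there is a club in 𝔟 such that, for each ζ of cofinality ω in it, there is S ≤ T for which sp(S) has G^δ-type ζ.*

(b) *Let Δ be a set of fewer than 𝔟 functions, none of which has a kernel in T. Then there are S ≤ T and μ < 𝔟 such that, for every δ ∈ Δ and x ∈ [S], there is d with*

  {s ∈ sp(S) : s ⊆ x and δ(s) ≥ d} ⊆ G^δ_μ.

*Proof.* (a) Write G for G^δ, and let H be a kernel. Suppose X is δ-wide and η < 𝔟. For infinitely many d we can choose a node of X∖G_η on which δ has value d. By (U), infinitely many of these nodes lie in G_ζ whenever ζ is large enough.

There are only countably many sets H(t,n). So there is a club of ζ such that

  H(t,n) ∩ (G_ζ∖G_η) is infinite for all t ∈ H, n < ω and η < ζ.

Take such a ζ of cofinality ω, and an increasing sequence η₀, η₁, … cofinal in ζ. Start with any s₀ ∈ H. For j ≥ 1, let n_j exceed all earlier entries and choose

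  s_j ∈ H(s_{p(j)}, n_j) ∩ G_ζ, with s_j ∉ G_{η₀} ∪ ⋯ ∪ G_{η_j}.

This is possible because the last union is almost contained in G_{η_j}. The set {s_j : j < ω} has type ζ and is the set of splitting nodes of a subtree of T.

(b) Fix δ ∈ Δ. Put H₀ = sp(T), take intersections at limit stages, and let

  H_{α+1} = {t ∈ H_α : H_α(t,n) is δ-wide for every n}.

Since there is no kernel, this sequence ends with the empty set. Let ρ(t) be the α with t ∈ H_α∖H_{α+1}. There are numbers n_δ(t) and d_δ(t) such that δ is finite-to-one on

  X_{δ,t} = {s ∈ H_{ρ(t)}(t, n_δ(t)) : δ(s) ≥ d_δ(t)}.

Now let δ vary. Choose N : sp(T) → ω dominating all the functions n_δ. There are fewer than 𝔟 pairs (δ, t), so we can also choose a strictly increasing g such that, for each pair,

  max s ≤ g(δ(s)) for all but finitely many s ∈ X_{δ,t}.

Let e(s) be the least d with max s ≤ g(d). The function e is finite-to-one. So for each u ∈ T the set {e(s) : u ⊆ s ∈ sp(T)} is infinite. By (U), there is μ such that each of these sets contains some d with g(d) ≤ f_μ(d). We can therefore build S ≤ T such that every s ∈ sp(S) satisfies

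  max s ≤ f_μ(e(s)) and min succ_S(s) ≥ N(s).

Fix δ ∈ Δ and x ∈ [S]. Let Y be the set of t ∈ sp(S) on x with N(t) ≥ n_δ(t). It contains all but finitely many splitting nodes of S on x. Choose t ∈ Y of least rank ρ(t), computed for this δ. Every longer s ∈ Y belongs to H_{ρ(t)}(t, n_δ(t)).

So if s ∈ sp(S) lies on x and δ(s) is large enough, then s ∈ X_{δ,t} and max s ≤ g(δ(s)). For such s we have e(s) ≤ δ(s), and hence max s ≤ f_μ(δ(s)). ∎

## 5. Proof of Theorem A

We first attach to suitable trees a level i < κ and a label r ∈ 2^ω.

**Proposition 6.** *There are sets 𝒮_i, for i < κ, of pairs (S, r) consisting of a tree and a point of 2^ω, with these properties.*

1. *If (S, r) ∈ 𝒮_i and S′ ≤ S, then (S′, r) ∈ 𝒮_i.*
2. *Suppose some π ∈ Π has constant value r on [T]. Then there are i < κ, S ≤ T and E ⊆ 2^ω such that (S, r) ∈ 𝒮_i, r ∈ E, |E| < 𝔟, and:*

 (∗) *if j ≤ i, (S′, r′) ∈ 𝒮_j and [S] ∩ [S′] is uncountable, then r′ ∈ E.*

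*Proof.* **Case 1: κ = 𝔟.** Let (S, r) ∈ 𝒮_i mean that π_i has constant value r on [S]. Given T, π and r, choose i with π_i = π. Apply Lemma 3 to {π_j : j ≤ i} to obtain S, and put E = {r} ∪ ⋃_{j≤i} V_{π_j}. If j ≤ i, (S′, r′) ∈ 𝒮_j and r′ ∉ E, then [S] ∩ [S′] has at most one point.

**Case 2: κ < 𝔟.** Transport a rich family ⟨C^i : i < κ⟩ to Ω. By appending Ω, we may assume that each chain has a last term.

For each index γ of C^i of cofinality ω, fix an increasing sequence ⟨γ_n⟩ cofinal in γ. Define

  δ_{i,γ}(s) = min{n : s ∈ C^i_{γ_n}} if s ∈ C^i_γ ∩ ⋃_n C^i_{γ_n},

and δ_{i,γ}(s) = 0 otherwise. Since 𝔟 is regular, there are fewer than 𝔟 of these functions. They have two properties.

**(A)** *If δ_{i,γ} is finite-to-one on an infinite set Y, then Y has C^i-type γ.*

Indeed, δ_{i,γ} vanishes outside C^i_γ and is at most n on C^i_{γ_n}.

**(B)** *Every infinite X ⊆ Ω is δ_{i,γ}-wide for some i and γ.*

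Choose i with Tp_{C^i}(X) infinite. Let α₀ < α₁ < ⋯ be its first ω elements, and let γ be their supremum. On a subset of X of type α_l, the function δ_{i,γ} is almost everywhere equal to min{n : γ_n ≥ α_l}. These values are unbounded, which proves (B).

Let (S, r) ∈ 𝒮_i mean that there are γ and ζ such that, with δ = δ_{i,γ},

  sp(S) has G^δ-type ζ, and π_ζ has constant value r on [S].

Property 1 is immediate.

For property 2, let T, π and r be given. Some δ_{i,γ} has a kernel in T. Otherwise we could apply Lemma 5(b) to all these functions. The splitting nodes along any branch of the resulting tree would then form an infinite set that is wide for none of them, contradicting (B).

Take the **least** i for which some δ = δ_{i,γ} has a kernel in T. By Lemma 5(a) and (S), there are ζ with π_ζ = π and S₀ ≤ T such that sp(S₀) has G^δ-type ζ. Thus (S₀, r) ∈ 𝒮_i. We now shrink four times.

1. No δ_{j,γ′} with j < i has a kernel in S₀. Apply Lemma 5(b) to these functions to obtain S₁ ≤ S₀ and μ < 𝔟.
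2. By Lemma 4, take S₂ ≤ S₁ such that Γ_j = Tp_{C^j}(sp(S₂)) is countable for every j < i.
3. Consider the short chains G^{δ′}↾(μ+1), where δ′ = δ_{j,γ′}, j < i, and γ′ ∈ Γ_j has cofinality ω. There are fewer than κ of them. Apply Lemma 4 to obtain S₃ ≤ S₂. Let J be the union of the sets Tp_C(sp(S₃)) over these chains C. Then |J| ≤ |i| + ℵ₀ < κ.
4. Apply Lemma 3 to {π_ξ : ξ ∈ J} to obtain S ≤ S₃. Put E = {r} ∪ ⋃_{ξ∈J} V_{π_ξ}.

Then (S, r) ∈ 𝒮_i and |E| < 𝔟. It remains to check (∗).

Suppose j ≤ i and (S′, r′) ∈ 𝒮_j, with witnesses γ′ and ζ′. Put δ′ = δ_{j,γ′}. Suppose [S] ∩ [S′] is uncountable, and take a non-isolated point x of this intersection. Other common branches leave x at arbitrarily high levels, so

  Y = {s ∈ sp(S) ∩ sp(S′) : s ⊆ x}

is infinite. As a subset of sp(S′), it has G^{δ′}-type ζ′. In particular δ′ is finite-to-one on Y, so Y has C^j-type γ′ by (A).

If j = i, the same reasoning applied to S₀ shows that Y has C^i-type γ and G^δ-type ζ. Uniqueness of types gives first γ′ = γ and then ζ′ = ζ. Hence r′ = π_ζ(x) = r ∈ E.

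If j < i, then γ′ ∈ Γ_j by step 2. Since δ′ is finite-to-one on Y, step 1 gives Y ⊆\* G^{δ′}_μ, and so ζ′ ≤ μ. Step 3 then gives ζ′ ∈ J. Every point of [S] ∩ [S′] is a π_{ζ′}-preimage of r′, so r′ ∈ E by step 4. ∎

**Proof of Theorem A.** Let D be dense open. There is a maximal antichain of size 𝔠, and we may shrink D so that each of its members lies below a member of that antichain. Then every maximal antichain contained in D has size 𝔠.

List the trees in D as ⟨T_α : α < 𝔠⟩. At stage α, do nothing if T_α is compatible with a previously chosen tree. Otherwise we choose S_α ≤ T_α whose body misses all previously chosen bodies. If this is always possible, the chosen trees form the required antichain.

If 𝔟 = 𝔠, Lemma 1 provides S_α. So assume 𝔟 < 𝔠.

With each chosen S_β we keep i_β, r_β and E_β satisfying the conclusions of Proposition 6(2), and we keep the labels r_β pairwise distinct. Those conclusions are preserved when the tree is shrunk.

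Suppose T_α is incompatible with all earlier S_β. The union of the earlier sets E_β has size at most |α|·𝔟 < 𝔠. By Lemma 2, there are r outside this union and a subtree of T_α on whose body some member of Π has constant value r. Apply Proposition 6 to this subtree to obtain i, S and E. The label r is new, since r_β ∈ E_β for every earlier β.

Suppose [S] ∩ [S_β] is uncountable. If i ≤ i_β, then (∗) for S_β would give r ∈ E_β, which is false. Hence i_β < i, and (∗) for S gives r_β ∈ E. The labels are distinct, so this happens for fewer than 𝔟 indices β.

Every other earlier body meets [S] in a countable set, and the union of these intersections has size less than 𝔠. Lemma 1 now gives S_α ≤ S whose body misses all earlier bodies. Put (i_α, r_α, E_α) = (i, r, E). This completes the recursion. ∎

## 6. Proof of Corollary B

**(1)** Shelah and Spinas [ShSp, Theorem 2.2], extending [GRSS, Theorem 2.7], proved that 𝕄 forces a surjection from λ = 𝔥(n) onto the ground model continuum. Let ḟ name such a surjection, and suppose λ < add(m⁰). Sets of size less than 𝔠 belong to m⁰ by Lemma 1, so λ < cf 𝔠. We adapt the argument of [JMS] and [GRSS, Lemma 2.6].

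For ξ < λ, take a disjoint maximal antichain A_ξ of trees deciding ḟ(ξ). Consider the trees T that are compatible with 𝔠 members of A_ξ. By a recursion of length at most 𝔠, assign to them distinct members R_T ∈ A_ξ, with R_T compatible with T. Choose a point of each [T] ∩ [R_T], and let X_ξ be the set of these points.

By disjointness, X_ξ meets the body of each member of A_ξ in at most one point. By maximality, X_ξ ∈ m⁰.

Take T whose body misses ⋃_{ξ<λ} X_ξ. It is compatible with fewer than 𝔠 members of each A_ξ. As λ < cf 𝔠, it forces the range of ḟ into a ground model set of size less than 𝔠. This is a contradiction.

**(2)** Let λ < cov(m⁰) be infinite, and let D_ξ for ξ < λ be dense sets, which we may assume open. By recursion on |F|, choose for each finite F ⊆ λ a disjoint maximal antichain A_F ⊆ ⋂_{ξ∈F} D_ξ that refines A_{F′} for every F′ ⊊ F.

The complement of ⋃{[S] : S ∈ A_F} belongs to m⁰. So some x lies in all these unions. Let S_F be the unique member of A_F with x ∈ [S_F]. Disjointness gives S_F ≤ S_{F′} whenever F′ ⊆ F. The trees S_F therefore generate a filter meeting every D_ξ.

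Conversely, suppose that the sets X_ξ ∈ m⁰, for ξ < λ, cover the space. No filter can meet all the dense sets {T : [T] ∩ X_ξ = ∅} and {T : |stem T| ≥ n}. The union of its stems would be a branch of all its members, and so would lie outside every X_ξ.

**(3)** Bodies are measurable, and a measurable set lies outside m⁰ exactly when it contains a body. So T ↦ [T] is a dense embedding of 𝕄 into the quotient algebra. It suffices to find a supremum for each U ⊆ 𝕄.

Take a disjoint maximal antichain A in which each tree either lies below a member of U or is incompatible with all members of U. Let X be the union of the bodies of the trees of the first kind. By disjointness and maximality, X is measurable.

Every tree below a member of U has a subtree with body inside X. Every tree with body inside X has a subtree below a member of U. Hence the class of X is the supremum of U. ∎

## 7. Proof of Theorem C

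Lemma 1 also holds for Laver trees. By [GRSS, Lemma 2.3], if T and R are incompatible Laver trees, there is a function h such that every common branch x satisfies x(n) ≤ h(x(n−1)) infinitely often. Given fewer than 𝔟 such functions, dominate them by one function g. Then keep only the successors above g(max t) at each splitting node t. Fewer than 𝔠 points are avoided as before.

We run the recursion of §5 with Laver trees.

**Suppose 𝔡 = 𝔠.** The base tree theorem [BPS] gives a dense family 𝒯 in ([ω]^ω, ⊆\*) such that any two members are almost disjoint or ⊆\*-comparable, and each member is almost contained in fewer than 𝔥 members. Recall that 𝔥 ≤ 𝔟.

For each chosen S_β and each t ∈ sp(S_β), we keep a set A(β,t) ∈ 𝒯 containing succ_{S_β}(t). No member of 𝒯 is used for two different β.

At stage α, choose for each t ∈ sp(T_α) a set A(α,t) ∈ 𝒯 that is almost contained in succ_{T_α}(t) and almost contains no set used at an earlier stage. This is possible because there are 𝔠 pairwise almost disjoint candidates. Intersect the successor sets with these sets to obtain a Laver tree T ≤ T_α.

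Fewer than 𝔟 earlier indices β satisfy A(α,t) ⊆\* A(β,t) for some t. For every other β, the tree T ∩ S_β is finitely branching, so its branches are bounded pointwise by a function g_β.

Since |α| < 𝔡, some g exceeds each g_β infinitely often. Keep only the successors above g(|t|) at each splitting node t of T. The resulting body misses all these [S_β]. Lemma 1 deals with the remaining indices.

**Suppose 𝔰_ω = ℵ₁.** Let {B_i : i < ω₁} witness this. Define π_i(x)(n) = 1 if and only if x(n) ∈ B_i. If B_i splits all infinite successor sets of a Laver tree, then 𝔠 different values of π_i are taken constantly on bodies of Laver subtrees. This replaces Lemma 2.

By Gray's theorem [BKW, Theorem 16], for each continuous map into 2^ω, the Laver trees on whose bodies it is constant or one-to-one form a dense open set. The standard Laver fusion lemma says that, given countably many dense open sets, every Laver tree has a subtree S with this property: for each of the sets, every branch of S passes through a node s such that the restriction of S to s belongs to that set.

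So for each i < ω₁, every Laver tree has a subtree S for which there is a countable set E such that every r ∉ E has only countably many π_j-preimages in [S], for all j ≤ i.

Case 1 of the proof of Proposition 6 now applies with ω₁ levels, and the proof of Theorem A goes through unchanged.

Finally, 𝔰_ω ≤ 𝔡: take the unions of alternate intervals from a dominating family of interval partitions. Thus if 𝔠 ≤ ℵ₂, then either 𝔡 = 𝔠 or 𝔰_ω = ℵ₁. ∎
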